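\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{a4wide,amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\leb}{\mathscr{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\e}{\varepsilon}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\step}[2]{\smallskip\noindent #1. \textit{#2}.}

\begin{document}

\title[A thin film with a non-diffusing surfactant]{Global solutions of a thin-film system \\ with a non-diffusing surfactant}
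\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the global existence of weak solutions, for data of any size, of the one-dimensional parabolic--hyperbolic system for a thin film driven only by the Marangoni stress of an insoluble surfactant. There is no gravity, capillarity or surface diffusion, and only local solutions were previously known. The initial height $h$ is any non-negative continuous function, and the initial concentration $\Gamma$ is any positive Lipschitz function. The height stays continuous for all time, so no shock forms. Until the film ruptures, the solution is unique, stable, and smooth if the data are. We show that rupture can occur in finite time from a positive H\"older continuous height, and that stability fails if part of the film is initially clean. The proofs are carried out in the mass coordinate of the film, in which $h/\sqrt{\Gamma}$ decreases in time and $\sqrt\Gamma$ times the surface velocity obeys a maximum principle.
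\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We consider the following thin-film system for $t>0$ and $x$ in the circle $\T=\R/\Z$:
\begin{equation}\label{eq:main}
\left\lbrace\begin{aligned}
&\partial_t h+\partial_x\big(\tfrac12 h^2\,\partial_x\sigma(\Gamma)\big)=0,\\
&\partial_t\Gamma+\partial_x\big(h\,\Gamma\,\partial_x\sigma(\Gamma)\big)=0.
\end{aligned}\right.
\end{equation}
Here $h\ge0$ is the height of a viscous film on a flat substrate, $\Gamma$ is the concentration of an insoluble surfactant on its surface, and the surface tension $\sigma$ is a given decreasing function. We construct global weak solutions for large data with $\Gamma>0$, and we show that a smooth positive solution can only break down by \emph{rupture}, that is, by $h$ reaching zero. In terms of the surface velocity $u$, the system reads
\begin{equation}\label{eq:cons}
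\partial_t h+\tfrac12\partial_x(hu)=0,\qquad \partial_t\Gamma+\partial_x(\Gamma u)=0,\qquad u=h\,\partial_x\sigma(\Gamma).
\end{equation}
Thus the surfactant travels with velocity $u$, and the liquid with mean velocity $u/2$.

\subsection{Context and novelty}

We first recall where \eqref{eq:main} comes from, and then what has been proved about it.

\subsubsection{Background on surfactant-driven films}

A surfactant lowers surface tension, so a non-uniform monolayer pulls the liquid beneath it towards the regions of low concentration. This Marangoni flow matters in coating processes and in the delivery of replacement surfactant to the lungs; see the review \cite{CM}. Its lubrication model is due to Borgas and Grotberg \cite{BoG}, Gaver and Grotberg \cite{GG}, and Jensen and Grotberg \cite{JG}. The complete model also contains gravity, capillarity, van der Waals forces and surface diffusion. These effects are often weak in spreading problems, and dropping them leaves \eqref{eq:main}. It is this reduced system which gives the $t^{1/3}$ spreading law for a strip of surfactant \cite{JG}.

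Two singular phenomena are described in \cite{JG}. When surfactant advances over a clean film, the height jumps at the front. Behind the front the film thins, and van der Waals forces may then break it. Linearised studies of spreading films have found modal stability in some settings \cite{MT} and large transient amplification in others \cite{FT}. In the lungs the film is not clean, since it carries a background of natural surfactant \cite{GHJ}. This is the setting of our existence theorem.

\subsubsection{State-of-the-art for system \eqref{eq:main}}

The global theory has been developed for regularised versions of the system. With capillarity and surface diffusion, weak solutions were obtained in \cite{BGN,CT,EHLW2,GW}. With gravity and surface diffusion, they were obtained in \cite{EHLW1}. All four effects are included in \cite{BrG}, for data of restricted size. In each of these works the height solves a parabolic equation, and its compactness comes from estimates on its derivatives which the extra terms provide.

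No such terms are present in \eqref{eq:main}. The first equation is of first order in $h$, its flux is nonlinear in $h$, and the dissipation of the free energy controls only $\int h|\partial_x\sigma(\Gamma)|^2$. The closest earlier work is that of Renardy \cite{R1,R2}, who proved local-in-time existence of smooth solutions. To our knowledge this has remained the only existence theory for \eqref{eq:main} with general data; see the accounts in \cite{BrG,EHLW1,EHLW2}.

\subsubsection{Novelty}

We solve the global existence problem for \eqref{eq:main} when the surfactant is initially present everywhere. There is no smallness condition, the equation of state is an arbitrary smooth one with $\sigma'<0$, and the film may have dry parts. Our solutions have continuous height, and they extend the local solutions of \cite{R1} with positive data to all times. Two further results show what can go wrong. Marangoni stresses alone can rupture a positive film in finite time, so the weak formulation has to allow for dry points. Moreover, on a partly clean film, a solution with an advancing front is unstable under uniformly small perturbations of the data.

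\subsection{Set-up}

We now introduce the variables used throughout and outline the argument.

\subsubsection{The mass coordinate}

By the first equation of \eqref{eq:cons}, there is a function $H$ on $[0,\infty)\times\R$ such that
\begin{equation}\label{eq:H}
\partial_xH=h,\qquad \partial_tH=-\tfrac12hu,\qquad H(0,0)=0.
\end{equation}
It satisfies $H(t,x+1)=H(t,x)+m$, where $m=\int_\T h_0\d x$. We call $y=H(t,x)$ the label of the film particle at $(t,x)$, and write $D_t=\partial_t+\frac12u\partial_x$ for the time derivative at fixed $y$. Functions on $\T$ become $m$-periodic functions of $y$. We set
\begin{equation}\label{eq:variables}
s:=\frac{h}{\sqrt\Gamma},\qquad q:=\sqrt\Gamma\,u,\qquad \lambda:=\log\Gamma,\qquad \kappa=\kappa(\lambda):=-\Gamma^{5/2}\sigma'(\Gamma)>0.
\end{equation}

\subsubsection{Strategy}

In these variables, positive solutions of \eqref{eq:main} satisfy
\begin{equation}\label{eq:structure}
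D_ts=-\frac{q^2}{4\kappa},\qquad D_t\Big(\frac{q}{s^2}\Big)=\partial_y\big(s\kappa\,\partial_yq\big).
\end{equation}
The first identity bounds $h$ from above. It also shows that the capacity $s^{-2}$ in the second equation increases with time. Hence $q$ obeys a maximum principle, and we obtain an $L^2$ bound on $\partial_xu$. Integrating the first identity gives $s(t)=s(0)-Q$ along particles, with $Q=\int_0^t q^2/4\kappa$. The central estimate is that $Q$ is H\"older continuous in $y$, uniformly in time and with no lower bound on $h$. This supplies the missing compactness of the height. To construct solutions we modify the mobility in a way which preserves this structure and prevents rupture.

Mass coordinates, and representation formulas in them, are classical for viscous gases \cite{KS}. The pair \eqref{eq:structure} resembles the model of adiabatic shear flow studied in \cite{BPV,DH}, in which a power of the temperature is driven by the square of the stress and the stress solves a parabolic equation.

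\subsection{Plan of the paper and notations}

\subsubsection{Organisation of the paper}

Some general tools are collected in \S\ref{sec:func}, and the results are stated in \S\ref{sec:results}. The Lagrangian system and its estimates are derived in \S\ref{sec:lag}. The regularised problem is solved in \S\ref{sec:reg}, and the regularisation is removed in \S\ref{sec:exist}. Uniqueness and rupture are treated in \S\ref{sec:rupture}, and the clean film in \S\ref{sec:clean}.

\subsubsection{Notations}

Lebesgue measure is denoted by $\leb$. We use the same letter for a function of $(t,x)$ and for its expression in $(t,y)$. Integrals without limits are taken over one period. We fix bounds $0<\underline\Gamma\le\Gamma_0\le\overline\Gamma$. Unless stated otherwise, the positive constants $c,C$ depend only on $\sigma$, $\underline\Gamma$, $\overline\Gamma$ and an upper bound for $h_0$.

\section{Functional Framework}\label{sec:func}

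If $h\in C(\T)$ and $g\in BV(\T)$, then $h\,\partial_xg$ is a finite measure. If $h_n\to h$ uniformly, and $g_n\to g$ in $L^1$ with bounded total variation, then $h_n\partial_xg_n\to h\,\partial_xg$ weakly-* as measures.

We use the Arzel\`a--Ascoli theorem for locally bounded sequences which satisfy $|f_n(z)-f_n(z')|\le\omega(|z-z'|)+\e_n$, where $\omega$ is a modulus of continuity and $\e_n\to0$. This version follows from the usual one by mollification. We also use Moser's inequality \cite[Chapter 13, \S3]{Taylor}: if a periodic function $U$ takes values in a fixed compact set near which $F$ is smooth, then $\|F(U)\|_{H^j}\le C(1+\|U\|_{H^j})$, with $C$ independent of $U$.

The following lemma is needed only in \S\ref{sec:clean}. Its proof is the Lusin-type argument applied to monotone Lagrangian maps in \cite[proof of Proposition 6.1]{SS}.

\begin{lemma}[Convergence of compositions]\label{lem:comp}
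Let $\Phi_k,\Phi:\T\to\T$ be measurable, with $\Phi_k\to\Phi$ a.e. Suppose that $(\Phi_k)_\sharp\leb\le g_k\leb$, where $g_k\to g$ in $L^1(\T)$. If $f_k\to f$ in $L^1(\T)$, then $f_k\circ\Phi_k\to f\circ\Phi$ in measure.
\end{lemma}

\begin{proof}
We have $\Phi_\sharp\leb\le g\leb$, and the $g_k$ are equi-integrable. So the preimages under $\Phi_k$ and $\Phi$ of a set of small measure have uniformly small measure. We may therefore replace $f_k$ by $f$ and then, by Lusin's theorem, replace $f$ by a continuous function. For a continuous function the claim is clear.
\end{proof}

\section{Main Results}\label{sec:results}

We begin with the notion of solution and the hypotheses.

\begin{definition}[Weak solution]\label{def:weak}
A pair $(h,\Gamma)$ is a \emph{weak solution} of \eqref{eq:main} on $[0,T_1)$ with data $(h_0,\Gamma_0)$ if the following conditions hold for every $T<T_1$.
\begin{enumerate}
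\item[(i)] We have $0\le h\in C([0,T]\times\T)$ and $\Gamma\in C([0,T];L^1(\T))\cap L^\infty(0,T;BV(\T))$. The function $\Gamma$ lies between two positive constants, and $(h,\Gamma)(0)=(h_0,\Gamma_0)$.
\item[(ii)] There is $u\in L^\infty((0,T)\times\T)\cap L^2(0,T;H^1(\T))$ such that $h\,\partial_x\sigma(\Gamma)=u\leb$ as measures on $\T$, for a.e.~$t$.
\item[(iii)] The two conservation laws in \eqref{eq:cons} hold in the sense of distributions.
\end{enumerate}
The solution is \emph{global} if $T_1=\infty$. Its \emph{rupture time} is then $T_*:=\inf\{t:\min_\T h(t,\cdot)=0\}$, with $\inf\varnothing=\infty$.
\end{definition}

By (ii), the singular part of $\partial_x\Gamma$ is concentrated on the dry set $\{h=0\}$, and $u=0$ a.e.~on that set.

\begin{assumption}\label{ass}
Throughout, $\sigma\in C^\infty((0,\infty))$ and $\sigma'<0$. We call the data \emph{admissible} if $h_0\in C(\T)$ is non-negative and not identically zero, and $\Gamma_0\in W^{1,\infty}(\T)$ is strictly positive.
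\end{assumption}

For admissible data we put $u_0:=h_0\partial_x\sigma(\Gamma_0)$ and $\I_0:=\int h_0|\partial_x\Gamma_0|^2\d x$. We let $s_0:=h_0/\sqrt{\Gamma_0}$, and define $S_0$ by $S_0(H(0,x))=s_0(x)$. This is consistent, because $s_0=0$ on every interval where $H(0,\cdot)$ is constant.

\begin{thm}[Global existence]\label{thm:exist}
For all admissible data there is a global weak solution of \eqref{eq:main} with the following properties.
\begin{enumerate}
\item[(a)] $\min\Gamma_0\le\Gamma\le\max\Gamma_0$, \ $h\le\|s_0\|_{L^\infty}\sqrt\Gamma$, \ and \ $\sqrt\Gamma\,|u|\le\|\sqrt{\Gamma_0}\,u_0\|_{L^\infty}$.
\item[(b)] The total variation of $\Gamma(t,\cdot)$ is at most $C\|\partial_x\Gamma_0\|_{L^1}$ for all $t$, and
\[
\int_0^\infty\!\!\int\big(|\partial_xu|^2+|\partial_t\Gamma|^2\big)\d x\d t\le C\,\I_0 .
\]
\item[(c)] There is a continuous function $Q(t,y)$, with $Q(0,\cdot)=0$ and $0\le D_tQ\le C\|u_0\|^2_{L^\infty}$, such that
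\begin{equation}\label{eq:rep}
h(t,x)=\sqrt{\Gamma(t,x)}\,\big(S_0(y)-Q(t,y)\big),\qquad y=H(t,x).
\end{equation}
For every $\alpha\in(0,\frac12)$ and all $t,y_1,y_2$, it satisfies
\begin{equation}\label{eq:holder}
|Q(t,y_1)-Q(t,y_2)|\le C_\alpha\,\I_0^{1/2}\,|y_1-y_2|^\alpha .
\end{equation}
\end{enumerate}
\end{thm}

\begin{thm}[Well-posedness up to rupture]\label{thm:unique}
Let the data be admissible, with $h_0>0$.
\begin{enumerate}
\item[(i)] All global weak solutions have the same rupture time $T_*>0$ and agree on $[0,T_*)$.
\item[(ii)] If $h_0,\Gamma_0\in C^\infty(\T)$, then the solution is $C^\infty$ on $[0,T_*)\times\T$.
\item[(iii)] Let admissible data $(h_{0,k},\Gamma_{0,k})$ converge uniformly to $(h_0,\Gamma_0)$, with $\partial_x\Gamma_{0,k}$ bounded in $L^\infty$. Then the solutions given by Theorem \ref{thm:exist} converge to $(h,\Gamma)$, locally uniformly on $[0,T_*)\times\T$.
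\item[(iv)] If $\I_0\le c\min h_0$, then $T_*=\infty$.
\end{enumerate}
\end{thm}

The next result shows that $T_*$ can be finite, even for an almost uniform monolayer.

\begin{thm}[Rupture in finite time]\label{thm:rupture}
Let $\alpha\in(0,\frac12)$ and $0<\underline\Gamma<\overline\Gamma$. There is $\eta>0$ with the following property. For every non-constant Lipschitz function $\Gamma_0:\T\to[\underline\Gamma,\overline\Gamma]$ with $\|\partial_x\Gamma_0\|_{L^2}\le\eta$, there is a strictly positive $h_0\in C^{0,\alpha}(\T)$ for which $T_*<\infty$.
\end{thm}

Our last theorem concerns data for which $\Gamma_0$ vanishes on an arc.

\begin{thm}[Instability of a clean film]\label{thm:clean}
Let $h_0\in C(\T)$ be strictly positive, and let $0\le\Gamma_0\in W^{1,\infty}(\T)$ vanish on an open arc $J$. There are admissible data $(h_{0,k},\Gamma_0+k^{-2})$, with $h_{0,k}\to h_0$ uniformly, whose solutions $(h_k,\Gamma_k)$ from Theorem \ref{thm:exist} behave as follows. If $t>0$, and if a subsequence of $(h_k(t),\Gamma_k(t))$ converges in $L^1(\T)$ to $(h,\Gamma)$, then
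\begin{equation}\label{eq:clean}
\int_{\{\Gamma=0\}}h\d x\ \ge\ \int_Jh_0\d x .
\end{equation}
\end{thm}

For a single patch of surfactant, take $\overline J=\{\Gamma_0=0\}$. Then \eqref{eq:clean} says that the amount of clean liquid has not decreased. Hence no solution in which a front advances over the clean film is a limit of $(h_k,\Gamma_k)$. For such solutions the conclusion of Theorem \ref{thm:unique}(iii) is false, even in $L^1$.

\begin{rem}[Comments on the main results]
By Theorem \ref{thm:exist}(a), only the values of $\sigma$ on the range of $\Gamma_0$ matter. So the linear, Langmuir and Sheludko laws are all covered. The construction preserves evenness, and therefore also gives solutions on an interval with no-flux conditions.

We leave three questions open: uniqueness after rupture, global existence on a partly clean film, and whether smooth positive data can rupture for a general $\sigma$. Proposition \ref{prop:special} shows that they cannot for one particular equation of state.
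\end{rem}

\section{Lagrangian Reformulation}\label{sec:lag}

We treat \eqref{eq:cons} together with its regularisation. For $\e\in[0,1]$, consider
\begin{equation}\label{eq:reg}
\partial_t h+\tfrac12\partial_x(hu)=0,\qquad \partial_t\Gamma+\partial_x(\Gamma u)=0,\qquad u=\big(h+\e\sqrt\Gamma\big)\partial_x\sigma(\Gamma).
\end{equation}
We keep the definitions \eqref{eq:H} and \eqref{eq:variables}, and put
\[
a=a(s):=s(s+\e),\qquad \beta_\e(s):=s+\e\log s .
\]
When $h>0$, we denote by $X(t,\cdot)$ the inverse of $H(t,\cdot)$.

\subsection{The equations in the mass coordinate}

\begin{lemma}[Lagrangian system]\label{lem:lag}
Let $(h,\Gamma)$ be either a smooth positive solution of \eqref{eq:reg}, or a weak solution of \eqref{eq:main} with $h>0$, on $[0,T]\times\T$. Then $\partial_y\lambda,\,D_ts\in L^\infty$ and $D_t\lambda,\,\partial_yq\in L^2$, and a.e.
\begin{gather}
D_t\lambda=-s\,\partial_yq,\qquad q=-a\kappa\,\partial_y\lambda,\qquad D_t\beta_\e(s)=-\frac{q^2}{4\kappa},\label{eq:L}\\
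D_t\Big(\frac1h\Big)=\frac12\partial_yu,\qquad D_t\Big(\frac\Gamma h\Big)=-\frac12\partial_y(\Gamma u).\label{eq:Lcons}
\end{gather}
Conversely, let $(s,\lambda)$ be a smooth $m$-periodic solution of \eqref{eq:L} with $s>0$, whose initial values come from smooth positive data on $\T$. Then it comes from a smooth solution of \eqref{eq:reg} with these data.
\end{lemma}

\begin{proof}
\step{1}{Regularity} For a weak solution with $h>0$, the function $\partial_x\sigma(\Gamma)=u/h$ is bounded. Hence $\partial_x\Gamma\in L^\infty$ and $\partial_t\Gamma=-\partial_x(\Gamma u)\in L^2$. The map $(t,x)\mapsto(t,H(t,x))$ is bi-Lipschitz, so it preserves these regularity classes and the chain rule holds. From $\partial_yX=1/h$ and $D_tX=u/2$ we get $D_t(1/h)=\frac12\partial_yu\in L^2$. This justifies the next step.

\step{2}{Computation} The two conservation laws give
\[
D_th=-\tfrac12h\,\partial_xu,\qquad D_t\Gamma=-\Gamma\partial_xu-\tfrac12u\,\partial_x\Gamma=-\sqrt\Gamma\,\partial_xq .
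\]
These imply \eqref{eq:Lcons}. In $D_t\log s=D_t\log h-\frac12D_t\lambda$ the terms containing $\partial_xu$ cancel, and so $D_t\log s=\frac14u\,\partial_x\lambda$. Since $\partial_x=s\sqrt\Gamma\,\partial_y$, we obtain
\[
D_t\lambda=-s\,\partial_yq,\qquad D_ts=\tfrac14s^2q\,\partial_y\lambda,\qquad q=(s+\e)\Gamma^2\sigma'(\Gamma)\,\partial_x\lambda=-a\kappa\,\partial_y\lambda .
\]
The last two relations give $D_ts=-\frac{s}{s+\e}\frac{q^2}{4\kappa}$, which completes \eqref{eq:L}.

\step{3}{Converse} Put $\Gamma=e^\lambda$, $h=s\sqrt\Gamma$ and $u=q/\sqrt\Gamma$. By \eqref{eq:L},
\[
D_t\log(1/h)=-\tfrac14sq\,\partial_y\lambda+\tfrac12s\,\partial_yq=\tfrac12h\,\partial_yu .
\]
Thus $X(t,y):=X(0,y)+\frac12\int_0^tu(\tau,y)\d\tau$ satisfies $\partial_yX=1/h$ and $X(t,y+m)=X(t,y)+1$. In the variable $x=X(t,y)$, Step 2 read backwards yields \eqref{eq:reg}.
\end{proof}

Whenever \eqref{eq:L} holds, we have
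\begin{equation}\label{eq:Q}
\beta_\e(s(t,y))=\beta_\e(S_0(y))-Q(t,y),\qquad Q(t,y):=\int_0^t\frac{q^2}{4\kappa}(\tau,y)\d\tau .
\end{equation}
Since $\d y=s\sqrt\Gamma\d x$, we also have the \emph{length bound}
\begin{equation}\label{eq:length}
\int\frac{\d y}{s}=\int\sqrt\Gamma\d x\le\max\sqrt\Gamma .
\end{equation}

\subsection{A priori estimates}

In this subsection, $(s,\lambda)$ is a solution of \eqref{eq:L} on $[0,T)$ with $s>0$, which is locally bounded in time with values in $H^5$. This is enough for all the computations to be classical. We write $\I_0^\e:=\int(h_0+\e\sqrt{\Gamma_0})|\partial_x\Gamma_0|^2\d x$.

\begin{lemma}[Maximum principles and dissipation]\label{lem:est}
We have $\min\Gamma_0\le\Gamma\le\max\Gamma_0$, $s\le S_0$ and $|q|\le\|q(0)\|_{L^\infty}$. Moreover $\|\partial_x\Gamma(t)\|_{L^1}\le C\|\partial_x\Gamma_0\|_{L^1}$, and
\begin{equation}\label{eq:diss}
\int_0^T\!\!\int s\,|\partial_yq|^2\d y\d t+\int_0^T\!\!\int\big(|\partial_xu|^2+|\partial_t\Gamma|^2\big)\d x\d t\le C\,\I_0^\e .
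\end{equation}
\end{lemma}

\begin{proof}
\step{1}{Pointwise bounds} The equation $D_t\lambda=s\,\partial_y(a\kappa\,\partial_y\lambda)$ obeys the maximum principle, and $D_ts\le0$. Next, $q/a=-\partial_y\Psi(\lambda)$, where $\Psi'=\kappa$. Applying $D_t$ and using \eqref{eq:L}, we find
\begin{equation}\label{eq:q}
D_t(q/a)=\partial_y\big(s\kappa\,\partial_yq\big),\qquad\text{that is,}\qquad D_tq=a\,\partial_y\big(s\kappa\,\partial_yq\big)+\frac{D_ta}{a}\,q .
\end{equation}
As $D_ta\le0$, the maximum principle bounds $|q|$.

\step{2}{Entropies} Let $\phi$ be smooth and convex, with $\phi(0)=0$. Multiplying \eqref{eq:q} by $\phi'(q)$ gives
\begin{equation}\label{eq:entropy}
\ddt\int\frac{\phi(q)}a\d y+\int\phi''(q)\,s\kappa\,|\partial_yq|^2\d y+\int\big(q\phi'(q)-\phi(q)\big)D_t\Big(\frac1a\Big)\d y=0 .
\end{equation}
Here $q\phi'-\phi\ge0$, and
\[
D_t\Big(\frac1a\Big)=\frac{2s+\e}{s(s+\e)^3}\,\frac{q^2}{4\kappa}\ge\frac{q^2}{4\kappa\,s(s+\e)^2}.
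\]
Letting $\phi$ tend to $|\cdot|$ shows that $\int|q|/a\d y=\int\kappa|\partial_x\lambda|\d x$ is non-increasing. This is the bound on the total variation.

\step{3}{Dissipation} Take $\phi(q)=q^2$. At $t=0$ we have $\int q^2/a\d y\le C\I_0^\e$, so \eqref{eq:entropy} bounds the first term in \eqref{eq:diss}. In the variable $x$, it gives
\[
\int_0^T\!\!\int\Big(|\partial_xq|^2+\frac{q^4}{(s+\e)^2}\Big)\d x\d t\le C\,\I_0^\e .
\]
By \eqref{eq:L},
\begin{equation}\label{eq:grad}
|\partial_x\Gamma|\le C\,\frac{|q|}{s+\e}.
\end{equation}
Therefore $\partial_xu=\partial_x(q/\sqrt\Gamma)$ and $\partial_t\Gamma=-\partial_x(\sqrt\Gamma q)$ are both bounded in modulus by $C(|\partial_xq|+q^2/(s+\e))$, and \eqref{eq:diss} follows.
\end{proof}

The next estimate is the source of compactness for the height.

\begin{lemma}[H\"older estimate for the thinning]\label{lem:holder}
For $\alpha\in(0,\frac12)$, $t<T$ and all $y_1,y_2$,
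\[
|Q(t,y_2)-Q(t,y_1)|\le C_\alpha\,(\I_0^\e)^{1/2}\big(|y_2-y_1|^\alpha+\sqrt\e\,\big).
\]
\end{lemma}

\begin{proof}
By periodicity we may assume that $\delta:=y_2-y_1\in(0,m]$. Since $q^2/\kappa=u^2\Gamma/\kappa$ and $u\,\partial_x\Gamma=-\partial_t\Gamma-\Gamma\partial_xu$, we have
\[
|\partial_x(q^2/\kappa)|\le C|q|\big(|\partial_xu|+|\partial_t\Gamma|\big).
\]
We integrate this over the region $\{X(\tau,y_1)<x<X(\tau,y_2),\ 0<\tau<t\}$ between the two particles. By the Cauchy--Schwarz inequality, \eqref{eq:diss} and $\d x=\d y/h$,
\begin{equation}\label{eq:CS}
|Q(t,y_2)-Q(t,y_1)|^2\le C\,\I_0^\e\int_{y_1}^{y_2}\!\!\int_0^t\frac{q^2}s\d\tau\d y .
\end{equation}
The inner integral can be estimated along each particle, because \eqref{eq:L} gives $q^2/s=4\kappa\,D_t(\e/s-\log s)$. With $\theta:=1-2\alpha$, and using $\log r\le r^\theta/\theta$,
\[
\int_0^t\frac{q^2}s\d\tau\le C\Big(\frac{\e}{s(t,y)}+\log\frac{S_0(y)}{s(t,y)}\Big)\le C_\alpha\Big(\frac\e{s(t,y)}+s(t,y)^{-\theta}\Big).
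\]
By H\"older's inequality and the length bound \eqref{eq:length}, the integral of the right-hand side over $(y_1,y_2)$ is at most $C_\alpha(\e+\delta^{1-\theta})$. As $1-\theta=2\alpha$, the claim follows from \eqref{eq:CS}.
\end{proof}

\section{The Regularised Problem}\label{sec:reg}

\begin{prop}[Smooth solutions]\label{prop:smooth}
Let $\e\in[0,1]$, and let $h_0,\Gamma_0\in C^\infty(\T)$ be strictly positive. Then \eqref{eq:reg} has a smooth positive solution on an interval $[0,T_\e)$, where either $T_\e=\infty$, or $\min h(t,\cdot)\to0$ as $t\uparrow T_\e$. If $\e>0$, then $T_\e=\infty$.
\end{prop}

\begin{proof}
In this proof the constants may also depend on $m$, on $T$, and on the bounds assumed for the solution. By Lemma \ref{lem:lag}, it suffices to solve \eqref{eq:L}. For $U=(s,\lambda)$, this system reads
\begin{equation}\label{eq:semi}
D_t\lambda=d(U)\,\partial_y^2\lambda+b(U,\partial_yU),\qquad D_ts=-f(U)\,|\partial_y\lambda|^2,
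\end{equation}
where $d=sa\kappa$, $b=s\,\partial_y\lambda\,\partial_y(a\kappa)$ and $f=\frac14s^2a\kappa$.

\step{1}{Local existence} Fix $k\ge5$ and $R:=2\|U(0)\|_{H^k}+1$. Let $\mathcal B$ be the set of $\bar U\in C([0,T];H^1)$ such that $\|\bar U(t)\|_{H^k}\le R$ and $\|\bar U(t)-U(0)\|_{L^\infty}\le\frac12\min S_0$ for all $t$. It is closed in $C([0,T];H^1)$. Given $\bar U\in\mathcal B$, solve the linear uniformly parabolic equation
\[
D_t\lambda=d(\bar U)\,\partial_y^2\lambda+b(\bar U,\partial_y\bar U)
\]
with the given initial value, and then set $s:=S_0-\int_0^tf(\bar U)|\partial_y\lambda|^2\d\tau$.

Since $d(\bar U)$ is bounded in $H^k$ and $b$ is bounded in $H^{k-1}$, the usual energy estimate gives
\[
\sup_{t\le T}\|\lambda\|_{H^k}^2+c\int_0^T\|\partial_y\lambda\|^2_{H^k}\d t\le e^{C_RT}\big(\|\lambda(0)\|_{H^k}^2+C_RT\big).
\]
Hence, for $T\le1$, we have $\|s-S_0\|_{H^k}\le C_R\sqrt T$ and $\|\lambda-\lambda(0)\|_{L^\infty}\le C_RT$. So $\bar U\mapsto U$ maps $\mathcal B$ into itself when $T$ is small.

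Take two elements of $\mathcal B$ at distance $\rho$. The difference of the corresponding functions $\lambda$ solves a linear parabolic equation with zero initial value, whose source is bounded by $C_R\,\rho$ in $L^\infty(0,T;L^2)$. This difference is thus at most $C_R\sqrt T\rho$ in $L^\infty H^1\cap L^2H^2$. The difference of the functions $s$ is then at most $C_R\sqrt T\rho$ in $L^\infty H^1$. We obtain a contraction for small $T$, and hence a unique $H^k$ solution. Its time of existence is bounded below in terms of $\|U(0)\|_{H^k}$ and $\min S_0$.

\step{2}{First-order bounds} Suppose that this solution exists on $[0,T)$, with $T<\infty$ and $\inf s>0$. By Lemma \ref{lem:est}, the functions $s$, $\lambda$, $q$ and $\partial_y\lambda=-q/(a\kappa)$ are bounded, and $\partial_yq\in L^2(0,T;L^2)$. Differentiating \eqref{eq:Q} in $y$ shows that $s\in L^\infty(0,T;H^1)$. Differentiating $q/(a\kappa)$ then shows that $\lambda\in L^2(0,T;H^2)$.

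\step{3}{Higher-order bounds} Let $E_j:=1+\|s\|^2_{H^j}+\|\lambda\|_{H^j}^2$. We prove by induction on $j\le k$ that $E_j$ is bounded and that $\lambda\in L^2(0,T;H^{j+1})$. The case $j=1$ is Step 2. Let $j\ge2$, and assume the claim for $j-1$. Moser's inequality gives $\|d\|_{H^j}+\|a\kappa\|_{H^j}\le CE_j^{1/2}$. Since $H^{j-1}$ is an algebra and $s$ is bounded in it, Leibniz's rule yields
\[
\big\|\partial_y^{j-1}(d\,\partial_y^2\lambda)-d\,\partial_y^{j+1}\lambda\big\|_{L^2}+\|b\|_{H^{j-1}}\le CE_j^{1/2}\|\lambda\|_{H^j}.
\]
Moser's inequality for the bounded triple $(s,\lambda,\partial_y\lambda)$ gives
\[
\|D_ts\|_{H^j}\le C\big(E_j^{1/2}+\|\partial_y^{j+1}\lambda\|_{L^2}\big).
\]
We apply $\partial_y^{j-1}$ to the first equation of \eqref{eq:semi} and test with $-\partial_y^{j+1}\lambda$. Adding the estimate for $s$ and using Young's inequality, we get
\[
\ddt E_j+c\,\|\partial_y^{j+1}\lambda\|_{L^2}^2\le C\big(1+\|\lambda\|_{H^j}^2\big)E_j .
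\]
The coefficient on the right is integrable in time by the induction hypothesis, so Gr\"onwall's lemma closes the induction.

\step{4}{Conclusion} By Steps 1--3, the $H^k$ solution can be continued as long as $\min s$, which is non-increasing, stays away from zero. Its maximal time $T_\e$ is therefore independent of $k$, and the solution is smooth. If $\e>0$, then \eqref{eq:Q} and the bound on $q$ show that $\beta_\e(s)$ is bounded below on bounded time intervals. Since $\beta_\e(s)\to-\infty$ as $s\to0$, we conclude that $T_\e=\infty$.
\end{proof}

\section{Existence of Global Weak Solutions}\label{sec:exist}

\begin{proof}[Proof of Theorem \ref{thm:exist}]
Let $\varrho_\e$ be an even mollifier, and put $h_0^\e:=h_0*\varrho_\e+\e$ and $\Gamma_0^\e:=\Gamma_0*\varrho_\e$. Let $(h^\e,\Gamma^\e)$ be the global smooth solution of \eqref{eq:reg} given by Proposition \ref{prop:smooth}. As $\e\to0$, we have $s_0^\e\to s_0$ uniformly, and the quantity $\I_0^\e$ of these data tends to $\I_0$. Also $q^\e(0)-(\sqrt{\Gamma_0}\,u_0)*\varrho_\e\to0$ uniformly. Hence the estimates of Lemmas \ref{lem:est} and \ref{lem:holder} are uniform in $\e$. All limits below are taken along a subsequence.

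\step{1}{The initial profiles are equicontinuous in $y$} Given $\eta>0$, choose $r>0$ such that each $s_0^\e$ oscillates by less than $\eta$ on intervals of length $r$. Suppose that $x_1<x_2$ and $|s_0^\e(x_1)-s_0^\e(x_2)|\ge2\eta$. Then $x_2-x_1>r$, and one of the two values is at least $2\eta$. So $s_0^\e\ge\eta$ on a subinterval of $[x_1,x_2]$ of length $r$, which gives $H^\e(0,x_2)-H^\e(0,x_1)\ge c\,\eta r$. Thus the functions $S_0^\e$ are equicontinuous, and they converge locally uniformly to $S_0$. Since $c\,\e\le S_0^\e\le C$, so do the functions $\beta_\e(S_0^\e)$.

\step{2}{Uniform convergence of $s^\e$} The functions $H^\e$ are uniformly Lipschitz, by \eqref{eq:H}. The functions $Q^\e$ are uniformly Lipschitz in $t$ and satisfy Lemma \ref{lem:holder}. So $H^\e\to H$ and $Q^\e\to Q$ locally uniformly, and $Q$ satisfies the bounds in (c).

The increasing functions $\beta_\e^{-1}$ converge locally uniformly on $\R$ to the positive part. By \eqref{eq:Q}, it follows that $s^\e\to(S_0-Q)_+$ locally uniformly in $(t,y)$. Fatou's lemma and \eqref{eq:length} show that, for each $t$, this limit is positive for a.e.~$y$. By continuity, $S_0-Q\ge0$ everywhere. In the original variables, $s^\e$ therefore converges locally uniformly to the continuous function
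\[
s(t,x):=S_0(H(t,x))-Q(t,H(t,x)).
\]

\step{3}{Convergence of $\Gamma^\e$ and $h^\e$} By Lemma \ref{lem:est}, $\Gamma^\e$ is bounded in $L^\infty(0,\infty;BV)$ and $\partial_t\Gamma^\e$ is bounded in $L^2$. Hence $\Gamma^\e\to\Gamma$ in $C([0,T];L^1)$ for every $T$. By \eqref{eq:grad}, the $\Gamma^\e$ are equi-Lipschitz in $x$, locally on the open set $\{s>0\}$. On this set they therefore converge locally uniformly. Where $s$ is small, $h^\e=s^\e\sqrt{\Gamma^\e}$ is uniformly small. It follows that $h^\e\to h:=s\sqrt\Gamma$ locally uniformly on all of $[0,\infty)\times\T$. In particular, $h$ is continuous and \eqref{eq:rep} holds.

\step{4}{Passing to the limit in the equations} We have $u^\e\to u$ weakly-* in $L^\infty$, and $\partial_xu^\e\to\partial_xu$ weakly in $L^2$. Since $h^\e$ and $\Gamma^\e$ converge strongly, the two conservation laws and \eqref{eq:H} pass to the limit. For each $t$, by \S\ref{sec:func},
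\[
\big(h^\e+\e\sqrt{\Gamma^\e}\big)\partial_x\sigma(\Gamma^\e)\to h\,\partial_x\sigma(\Gamma)\qquad\text{weakly-* as measures on }\T.
\]
The left-hand side is $u^\e\leb$. By dominated convergence in $t$, we get $h\,\partial_x\sigma(\Gamma)=u\leb$ for a.e.~$t$. Finally, (a) and (b) follow from Lemma \ref{lem:est} by lower semicontinuity.
\end{proof}

\section{Uniqueness and Rupture}\label{sec:rupture}

From now on $\e=0$. By Lemma \ref{lem:lag}, every weak solution satisfies \eqref{eq:L} before its rupture time. For the solution of Theorem \ref{thm:exist}, the functions $Q$ in \eqref{eq:rep} and \eqref{eq:Q} agree there.

\subsection{The solution before rupture}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
\step{1}{Uniqueness} Rupture times are positive because $h$ is continuous. Consider two weak solutions on an interval $[0,T]$ on which both heights are positive. Write each in its own mass coordinate, and let $[g]:=g_1-g_2$. In this step the constants depend on the two solutions. From \eqref{eq:L},
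\[
\frac{D_t[\lambda]}{s_1}+\Big[\frac1s\Big]D_t\lambda_2=-\partial_y[q],\qquad [q]=-s_1^2\,\kappa(\lambda_1)\,\partial_y[\lambda]-[s^2\kappa]\,\partial_y\lambda_2 .
\]
We test the first equation with $[\lambda]$. Since $D_t(1/s_1)$ and $\partial_y\lambda_2$ are bounded,
\[
\ddt\int\frac{[\lambda]^2}{s_1}\d y+c\,\|\partial_y[\lambda]\|_{L^2}^2\le C\big(\|[\lambda]\|_{L^2}^2+\|[s]\|_{L^2}^2\big)+C\|D_t\lambda_2\|_{L^2}\|[s]\|_{L^2}\|[\lambda]\|_{L^\infty}.
\]
Moreover, $|D_t[s]|\le C(|[s]|+|[\lambda]|+|\partial_y[\lambda]|)$ and $\|[\lambda]\|_{L^\infty}\le C\|[\lambda]\|_{H^1}$. By Young's inequality,
\[
\ddt\int\Big(\frac{[\lambda]^2}{s_1}+[s]^2\Big)\d y\le C\big(1+\|D_t\lambda_2\|_{L^2}^2\big)\int\Big(\frac{[\lambda]^2}{s_1}+[s]^2\Big)\d y .
\]
The coefficient is integrable in time, so $[\lambda]=[s]=0$. Then $X_1=X_2$, because $D_tX=u/2$. The solutions thus agree up to the smaller of the two rupture times. By continuity of the heights, these times are equal. This proves (i).

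\step{2}{Smoothness} The smooth solution of Proposition \ref{prop:smooth} with $\e=0$ is a weak solution on $[0,T_0)$. By Step 1, it agrees with $(h,\Gamma)$ up to time $\min\{T_0,T_*\}$. The alternative in Proposition \ref{prop:smooth} then forces $T_0=T_*$, which proves (ii).

\step{3}{Stability} The solutions with data $(h_{0,k},\Gamma_{0,k})$ satisfy (a)--(c) of Theorem \ref{thm:exist} with uniform constants, and they satisfy \eqref{eq:grad} where they are positive. The compactness argument of \S\ref{sec:exist} therefore applies to them, with \eqref{eq:rep} in place of \eqref{eq:Q}. So every subsequence has a further subsequence which converges to a global weak solution with data $(h_0,\Gamma_0)$, locally uniformly on the set where the limiting height is positive. Together with (i), this gives (iii).

\step{4}{Small gradients} For $t<T_*$ we have $\int u/h\d x=0$, so $u(t,\cdot)$ has a zero, and $\|u\|_{L^\infty}\le\|\partial_xu\|_{L^2}$. By \eqref{eq:Q} and Theorem \ref{thm:exist}(b), $Q\le C\I_0$ on $[0,T_*)$. If $C\I_0<\min s_0$, then $s$ stays bounded away from zero. This proves (iv).
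\end{proof}

\subsection{Rupture in finite time}

We cut two sharp notches in the film. By \eqref{eq:holder} they stay sharp, and so they cannot block the flow. The flow through them then uses up their small height.

\begin{proof}[Proof of Theorem \ref{thm:rupture}]
Choose an arc $(x_1,x_2)$ on which the mean of $\Gamma_0$ differs from its mean over $\T$, say by $2\Delta>0$. Let $\rho(x)$ be the distance in $\T$ from $x$ to $\{x_1,x_2\}$. For $\mu\in(0,1)$, set
\[
h_0:=\sqrt{\Gamma_0}\,(\mu+\rho^\alpha),\qquad y_i:=H(0,x_i).
\]
Since $h_0\le2\,\overline\Gamma^{1/2}$, the constants below do not depend on $\mu$ or on the arc, and $\I_0\le C\eta^2$. We work with the solution of Theorem \ref{thm:exist} at times $t<T_*$.

\step{1}{The notches stay sharp} Let $y=H(0,x)$, and let $x_i$ be the notch nearest to $x$. Then $|y-y_i|\le C\rho(x)$, modulo $m$. By \eqref{eq:holder}, if $\eta$ is small enough,
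\[
s(t,y)=s(t,y_i)+\rho(x)^\alpha-\big(Q(t,y)-Q(t,y_i)\big)\ge(1-C_\alpha\eta)\,\rho(x)^\alpha\ge\tfrac12\rho(x)^\alpha .
\]
Since $2\alpha<1$, it follows that
\begin{equation}\label{eq:resist}
\int\frac{\d y}{s^2}\le4\int h_0\,\rho^{-2\alpha}\d x\le C_\alpha .
\end{equation}

\step{2}{Little surfactant passes the notches} As $s(t,y_i)=\mu-Q(t,y_i)>0$, we have $\int_0^tu(\tau,y_i)^2\d\tau\le C\mu$. Let
\[
\ell(t):=\int_{y_1}^{y_2}\frac{\d y}h,\qquad M(t):=\int_{y_1}^{y_2}\frac\Gamma h\d y
\]
be the length of the arc between the two particles and the mass of surfactant on it. By \eqref{eq:Lcons} and the Cauchy--Schwarz inequality,
\[
|\ell(t)-\ell(0)|+|M(t)-M(0)|\le C\sqrt{\mu t}.
\]
Fix $T>0$. If $\mu$ is small enough, the mean $M/\ell$ differs by at least $\Delta$ from the conserved mean of $\Gamma$ over $\T$, for all $t<\min\{T,T_*\}$. At these times, $\max\Gamma-\min\Gamma\ge\Delta$.

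\step{3}{Conclusion} At the same times, \eqref{eq:L} and \eqref{eq:resist} give
\[
c\,\Delta\le\int\kappa\,|\partial_y\lambda|\d y=\int\frac{|q|}{s^2}\d y\le C_\alpha\Big(\int\frac{q^2}{s^2}\d y\Big)^{1/2},
\]
and therefore
\[
\ddt\int\frac{\d y}s=\int\frac{q^2}{4\kappa s^2}\d y\ge c_\alpha\Delta^2 .
\]
The length bound \eqref{eq:length} now yields $\min\{T,T_*\}\le C_\alpha\Delta^{-2}$, with $C_\alpha$ independent of $T$ and $\mu$. Choosing first $T>C_\alpha\Delta^{-2}$ and then $\mu$ small, we obtain $T_*<\infty$.
\end{proof}

The height in Theorem \ref{thm:rupture} cannot be taken smooth for every $\sigma$.

\begin{prop}[An equation of state without rupture]\label{prop:special}
If $\sigma(\Gamma)=\Gamma^{-3/2}$, then $T_*=\infty$ for all smooth strictly positive data.
\end{prop}

\begin{proof}
Here $\kappa=\frac32$ is constant. We denote $y$-derivatives by primes. By \eqref{eq:structure},
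\[
D_ts'=-\frac{qq'}{2\kappa},\qquad D_ts''=-\frac{q'^2+qq''}{2\kappa},\qquad qq''=\frac{q\,D_tq}{\kappa s^3}-\frac{s'}s\,qq'+\frac{q^4}{2\kappa^2s^4}.
\]
It follows that $W:=s''+\dfrac{q^2}{4\kappa^2s^3}+\dfrac{s'^2}{2s}$ satisfies
\[
D_tW=\frac{s'^2}2D_t\Big(\frac1s\Big)-\frac{q'^2}{2\kappa}-\frac{q^4}{16\kappa^3s^4}\le\frac{s'^2}2D_t\Big(\frac1s\Big).
\]
Let $T<T_*$, and let $K$ be the maximum of $|s'|$ over $[0,T]\times\R$, attained at $(t,y)$. There $s''=0$. Since $D_t(1/s)\ge0$, integration along the particle $y$ gives
\[
\frac{K^2}{2s(t,y)}\le W(t,y)\le W(0,y)+\frac{K^2}2\Big(\frac1{s(t,y)}-\frac1{S_0(y)}\Big).
\]
Thus $K^2\le2S_0(y)W(0,y)$, and $|s'|\le K_0$ for some $K_0>0$ independent of $T$. Consequently
\[
\int\frac{\d y}s\ge\frac1{K_0}\log\Big(1+\frac{K_0\,m}{\min s}\Big),
\]
and \eqref{eq:length} bounds $\min s$ from below on $[0,T_*)$.
\end{proof}

\section{Instability of a Clean Film}\label{sec:clean}

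By \eqref{eq:rep} and \eqref{eq:holder}, a short ripple in $s$ is carried along unchanged. The corresponding ripple in $h$ is therefore multiplied by $\sqrt{\Gamma/\Gamma_0}$, which is large when surfactant covers an almost clean film.

\begin{proof}[Proof of Theorem \ref{thm:clean}]
\step{1}{Choice of the data} Fix $\chi\in C^\infty(\T)$ with $\chi>0$ on $J$ and $\chi=0$ elsewhere. For integers $n_k\ge k$ to be chosen, put
\[
\Gamma_{0,k}:=\Gamma_0+k^{-2},\qquad h_{0,k}(\xi):=h_0(\xi)+k^{-1}\chi(\xi)\sin(2\pi n_k\xi).
\]
We take $k$ so large that $h_{0,k}\ge\frac12\min h_0$. By \eqref{eq:rep}, the value of $s$ at time $t$ on the particle which starts at $\xi$ is
\[
Z_k(\xi):=\chi(\xi)\sin(2\pi n_k\xi)+\frac{h_0(\xi)}{\sqrt{\Gamma_{0,k}(\xi)}}-Q_k\big(t,H_k(0,\xi)\big).
\]
By \eqref{eq:holder}, the last two terms have a modulus of continuity which depends on $k$, but not on $n_k$ or $t$. Let $r_k:=1/(2n_k)$. We can therefore choose $n_k$ so large that, for all $t$ and $\xi$,
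\begin{equation}\label{eq:ripple}
\big|Z_k(\xi+r_k)-Z_k(\xi)+2\chi(\xi)\sin(2\pi n_k\xi)\big|\le1/k .
\end{equation}

\step{2}{Convergence along particles} Suppose that $(h_k(t),\Gamma_k(t))\to(h,\Gamma)$ in $L^1$ along a subsequence. Let $\Phi_k(\xi)$ be the smallest $x\in\R$ such that $H_k(t,x)=H_k(0,\xi)$. The map $\Phi_k$ is non-decreasing and commutes with integer translations. On $\T$, it pushes $h_{0,k}\leb$ forward to $h_k(t)\leb$, and $Z_k=(h_k/\sqrt{\Gamma_k})(t,\Phi_k)$ a.e.

By Helly's theorem, a further subsequence of $\Phi_k$ converges a.e.~on $\T$ to a map $\Phi$, which pushes $h_0\leb$ forward to $h\leb$. Since $h_{0,k}\ge\frac12\min h_0$, Lemma \ref{lem:comp} applies. It shows that $h_k(t,\Phi_k)\to h\circ\Phi$ and $\Gamma_k(t,\Phi_k)\to\Gamma\circ\Phi$ in measure. Hence $Z_k$ converges in measure to a finite limit on the set $G:=\{\Gamma\circ\Phi>0\}$.

\step{3}{Conclusion} Translations are continuous for convergence in measure, and $\leb(G\setminus(G-r_k))\to0$. So $Z_k(\cdot+r_k)-Z_k\to0$ in measure on $G$. By \eqref{eq:ripple} and the Riemann--Lebesgue lemma,
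\[
\frac12\int_G\chi^2\d\xi=\lim_{k\to\infty}\int_G\chi^2\sin^2(2\pi n_k\xi)\d\xi=0 .
\]
Thus $\leb(G\cap J)=0$, and
\[
\int_{\{\Gamma=0\}}h\d x=\int_{\T\setminus G}h_0\d\xi\ge\int_Jh_0\d\xi . \qedhere
\]
\end{proof}

\end{document}
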